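\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\BB}{\mathcal B}
\newcommand{\bc}{\overline{\chi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Barriers of three zeros for the prime number race}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ford and Konyagin showed that, in any prime race with three players,
finitely many hypothetical zeros of $L$-functions off the critical line
can exclude one of the six orderings. We give a short proof by a single
construction, which never needs more than three zeros.
\end{abstract}

\maketitle

\section{Introduction}

For $(a,q)=1$, write $\pi_{q,a}(x)$ for the number of primes up to $x$ in
the class $a$ modulo $q$. Given distinct reduced classes $a_1,\dots,a_r$,
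the Shanks--R\'enyi race problem asks whether each of the $r!$ strict
orderings of the numbers $\pi_{q,a_j}(x)$ occurs for arbitrarily large $x$.
Littlewood \cite{L} settled the two-way races modulo $3$ and $4$, and
Knapowski and Tur\'an \cite{KT} treated many other pairs. For $r\ge3$,
Kaczorowski \cite{K} obtained partial results under the Extended Riemann
Hypothesis (ERH). Rubinstein and Sarnak \cite{RS} gave a positive answer in
all cases, assuming ERH and the linear independence over $\mathbb Q$ of the
non-negative ordinates of the zeros.

Ford and Konyagin \cite{FK1} showed that zeros off the critical line could
make the answer negative for any given triple. We recall their terminology.
Let $D=(q,a_1,a_2,a_3)$, the $a_j$ being distinct reduced classes modulo
$q$, and denote the set of non-principal characters modulo $q$ by $C_q$.
A \emph{system} $\BB$ assigns to each $\chi\in C_q$ a list $B(\chi)$,
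possibly empty, of complex numbers with positive imaginary part. Its size
$|\BB|$ is the total length of the lists. It is a \emph{barrier} for $D$ if
there are numbers $\frac12\le\beta_1<\beta_2<\beta_3\le1$ such that all terms
of $\BB$ have real part in $[\beta_2,\beta_3]$, and such that the following
hypothesis forces one of the six orderings of the $\pi_{q,a_j}(x)$ to fail
for all large $x$.

\begin{itemize}
\item[(H)] For each $\chi\in C_q$, the zeros of $L(s,\chi)$ in the upper
half plane with real part $>\beta_1$, listed with multiplicity, are exactly
the terms of $B(\chi)$.
\end{itemize}

We count the real axis as part of the upper half plane, so that (H) rules
out real zeros beyond $\beta_1$. Such zeros are also ruled out in
\cite[Lemma~1.1]{FK1}. Remark~\ref{real} shows that our theorem does not
depend on this convention.

\begin{theorem}\label{main}
Let $\tau>0$ and $\sigma>\frac12$. Every $D=(q,a_1,a_2,a_3)$ has a barrier
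$\BB$ with $|\BB|\le3$, all of whose terms have real part $\le\sigma$ and
imaginary part $>\tau$.
\end{theorem}

This contains Theorem~1 of \cite{FK1}, which gives a finite barrier for
every $D$ and the bound $|\BB|\le3$ for most $D$. The proof in \cite{FK1}
divides the quadruples among three constructions. The second rests on a
computation and an analysis of nine cases, and the third uses zeros of high
multiplicity. The sequels \cite{FK2} and \cite{FKL} construct barriers for
other statements about races.

A proof of ERH for all Dirichlet $L$-functions was announced in November
2026 (\cite{A}; see also \cite{Liu}). It would make (H) false for every
non-empty system with real parts exceeding $\frac12$, and the implication
required of a barrier vacuous. We make no use of it. Our argument excludes an
ordering for \emph{any} three functions that obey the asymptotic formula
which the zeros would impose. This is how barriers are defined in
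\cite{FK2}, and the statement has content wherever the true zeros lie
(see Remark~\ref{formal}).

The formula in question is classical, and a version of it is Lemma~1.1 of
\cite{FK1}. We include a proof. Implied constants may depend on everything
except $x$. For fixed $\rho$ with $\Re\rho>0$ and for $x\ge2$, integration
by parts gives
\begin{equation}\label{f}
f(\rho):=\int_2^x\frac{v^{\rho-1}}{\log v}\,dv
=\frac{x^\rho}{\rho\log x}+O\left(\frac{x^{\Re\rho}}{\log^2x}\right).
\end{equation}
To a finite system $\BB$ we attach the functions
\[
F_a(x)=-\Re\sum_{\chi\in C_q}\bc(a)\sum_{\rho\in B(\chi)}f(\rho).
\]

\begin{lemma}\label{explicit}
If $\BB$ is finite and \textup{(H)} holds with $\beta_1\ge\frac12$, then for
$(ab,q)=1$,
\[
\tfrac12\phi(q)\bigl(\pi_{q,a}(x)-\pi_{q,b}(x)\bigr)
=F_a(x)-F_b(x)+O(x^{\beta_1}\log x).
\]
\end{lemma}

\begin{proof}
For $\chi\in C_q$ and $x\ge2$, the truncated explicit formula and the
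standard count of zeros \cite[Chs.~19 and~16]{D} give
\[
\sum_{n\le x}\Lambda(n)\chi(n)
=-\sum_{|\Im\rho|\le x}\frac{x^\rho}{\rho}+O(\log^2x),
\qquad
\sum_{|\Im\rho|\le x}\frac1{|\rho|}\ll\log^2x,
\]
where $\rho$ runs over the zeros of $L(s,\chi)$ with $0<\Re\rho<1$.
Discarding higher prime powers and zeros with $\Re\rho\le\beta_1$, we get
\[
\sum_{p\le x}\chi(p)\log p
=-\sum_{\Re\rho>\beta_1}\frac{x^\rho}{\rho}+O(x^{\beta_1}\log^2x).
\]
By (H), the finitely many zeros that remain are the terms of $B(\chi)$ and
the conjugates of the terms of $B(\bc)$. Partial summation now yields
\[
\sum_{p\le x}\chi(p)
=-\sum_{\rho\in B(\chi)}f(\rho)-\sum_{\rho\in B(\bc)}\overline{f(\rho)}
+O(x^{\beta_1}\log x).
\]
Multiply by $\bc(a)-\bc(b)$ and sum over $\chi\in C_q$. The left side
becomes $\phi(q)(\pi_{q,a}(x)-\pi_{q,b}(x))$, and the two sums on the right
become complex conjugates of each other.
\end{proof}

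From the first construction of Ford and Konyagin \cite[Lemma~2.1]{FK1} we
take the idea of placing a zero at height $t$ for each character in a set
$S$, and one more zero, further to the left, at height $2t$. They require
the zeros at height $t$ to affect two of the players equally, and their
other constructions serve the quadruples for which this cannot be arranged.
The new observation is that equality is unnecessary. It is enough that the
effects on these two players, measured relative to the third, be positive
multiples of each other. This can always be achieved with
$S=\{\chi,\bc\}$, a set which is used for the case of equality in
\cite[Lemma~4.1(b)]{FK1}.

\section{The construction}

We first choose the characters and then the zeros.

\begin{lemma}\label{chars}
After relabelling the $a_j$, there are a set $S\subset C_q$ with $|S|\le2$,
a character $\chi_2\in C_q$ and a number $\lambda>0$ such that the numbers
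\[
Z_j=\sum_{\chi\in S}\bigl(\bc(a_3)-\bc(a_j)\bigr),\qquad
W_j=\bc_2(a_3)-\bc_2(a_j)\qquad(j=1,2)
\]
satisfy
\begin{equation}\label{ZW}
Z_1=\lambda Z_2\in\mathbb R\setminus\{0\},\qquad W_1\ne\lambda W_2.
\end{equation}
\end{lemma}

\begin{proof}
By orthogonality, a sum $\sum_a c_a\chi(a)$ over the reduced classes
vanishes for every character $\chi$ modulo $q$ only if all $c_a$ are zero.
We use this twice.

Choose $b\in\{a_2,a_3\}$ with $b\ne a_1^{-1}$. Then $a_1$ is neither $b$ nor
$b^{-1}$, so some character $\chi_1$ has
\[
\chi_1(a_1)+\chi_1(a_1^{-1})-\chi_1(b)-\chi_1(b^{-1})\ne0.
\]
Thus the three numbers $\Re\chi_1(a_j)$ are not all equal, and in particular
$\chi_1\in C_q$. One of the three is strictly larger than both others or
strictly smaller than both others. Relabel so that it is $\Re\chi_1(a_3)$,
and let $S=\{\chi_1,\bc_1\}$, which has one element if $\chi_1$ is real. Then
\[
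Z_j=|S|\bigl(\Re\chi_1(a_3)-\Re\chi_1(a_j)\bigr)\qquad(j=1,2)
\]
are non-zero real numbers of the same sign. Put $\lambda=Z_1/Z_2$.

Since the $a_j$ are distinct, some character $\chi_2$ has
\[
(1-\lambda)\chi_2(a_3)-\chi_2(a_1)+\lambda\chi_2(a_2)\ne0.
\]
This character is not principal, and conjugation gives
$W_1-\lambda W_2\ne0$.
\end{proof}

\begin{lemma}\label{signs}
Suppose that \eqref{ZW} holds with $\lambda>0$. Fix $\rho_1=\sigma_1+it$
with $\sigma_1>\frac12$ and $t>0$. For every $\sigma_2\in(\frac12,\sigma_1)$,
with at most one exception, the number $\rho_2=\sigma_2+2it$ has the
following property. If $D_1,D_2$ are real functions with
\begin{equation}\label{D}
D_j(x)=Z_j\Re f(\rho_1)+\Re\bigl(W_jf(\rho_2)\bigr)
+o\left(\frac{x^{\sigma_2}}{\log x}\right)\qquad(x\to\infty),
\end{equation}
then one of the relations $D_1(x)<0<D_2(x)$ and $D_2(x)<0<D_1(x)$ fails for
all large $x$.
\end{lemma}

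\begin{proof}
Put $W=W_1-\lambda W_2$ and $V=-W\rho_1/\overline{\rho_1}$. As $V\ne0$ and
$t>0$, the number
\[
K=\Re\frac{V}{\rho_2}=\frac{\sigma_2\Re V+2t\,\Im V}{|\rho_2|^2}
\]
vanishes for at most one $\sigma_2$. Suppose that $K\ne0$. In
$D_1-\lambda D_2$ the terms containing $\rho_1$ cancel exactly, so by
\eqref{f},
\begin{equation}\label{comb}
D_1(x)-\lambda D_2(x)
=\frac{x^{\sigma_2}}{\log x}\left(\Re\frac{Wx^{2it}}{\rho_2}+o(1)\right).
\end{equation}

Let $X$ be the set of $x$ with $D_1(x)D_2(x)<0$. We may assume that $X$ is
unbounded, and we let $x\to\infty$ within $X$. Since $\lambda>0$,
\[
|D_1(x)|\le|D_1(x)-\lambda D_2(x)|\ll x^{\sigma_2}.
\]
As $Z_1\ne0$, \eqref{D} gives $\Re f(\rho_1)\ll x^{\sigma_2}$. Since
$\sigma_2<\sigma_1$, it follows from \eqref{f} that
$\Re(x^{it}/\rho_1)\to0$. Therefore
\[
x^{2it}+\frac{\rho_1}{\overline{\rho_1}}
=2\rho_1x^{it}\,\Re\frac{x^{it}}{\rho_1}\longrightarrow0,
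\]
that is, $Wx^{2it}\to V$. By \eqref{comb}, $D_1(x)-\lambda D_2(x)$ has the
sign of $K$ for all large $x\in X$. On $X$ it also has the sign of $D_1(x)$.
So for large $x$ the first relation fails if $K>0$, and the second fails if
$K<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the labelling, $S$ and $\chi_2$ from Lemma~\ref{chars}. Choose $t>\tau$
and
\[
\tfrac12\le\beta_1<\sigma_2<\sigma_1<\min(\sigma,1),
\]
with $\sigma_2$ not exceptional in Lemma~\ref{signs}, and set
$\beta_2=\sigma_2$, $\beta_3=\sigma_1$. Form $\BB$ by entering
$\rho_1=\sigma_1+it$ once in $B(\chi)$ for each $\chi\in S$, and
$\rho_2=\sigma_2+2it$ once in $B(\chi_2)$. Then $|\BB|=|S|+1\le3$.
If (H) holds, then by Lemma~\ref{explicit} the functions
\[
D_j(x)=\tfrac12\phi(q)\bigl(\pi_{q,a_j}(x)-\pi_{q,a_3}(x)\bigr)
\qquad(j=1,2)
\]
satisfy \eqref{D}. By Lemma~\ref{signs}, one of the two orderings with
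$\pi_{q,a_3}(x)$ in the middle fails for all large $x$.
\end{proof}

\begin{remark}\label{real}
Theorem~\ref{main} remains true if (H) says nothing about real zeros. Take
$\beta_1=\frac12$, and take $\sigma_1$ so close to $\frac12$ that no
$L(s,\chi)$ with $\chi\in C_q$ vanishes on $(\frac12,\sigma_1]$. The proof
of Lemma~\ref{explicit} then adds to \eqref{D} a finite sum
$\sum_r m_j(r)f(r)$ over real zeros $r>\sigma_1$, with real constants
$m_j(r)$. If these constants all vanish, nothing changes. Otherwise, for
some $j$ there is a largest $r$ with $m_j(r)\ne0$, and
$D_j(x)\sim m_j(r)x^r/(r\log x)$. Then $D_j$ is eventually of one sign,
which excludes three orderings.
\end{remark}

\begin{remark}\label{formal}
Lemma~\ref{signs} applies equally to $D_j=F_{a_j}-F_{a_3}$, even after each
$F_a$ is altered by an arbitrary real function which is
$o(x^{\sigma_2}/\log x)$. Hence $\BB$ is also a barrier in the sense of
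\cite[\S1]{FK2}, which involves no hypothesis on the zeros of
$L$-functions.
\end{remark}

\end{document}
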